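\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\nil}{\mathit{null}}
\newcommand{\main}{\mathit{main}}
\newcommand{\rt}{\mathit{root}}

\title{A Short Correctness Proof for Lock-Free Concurrent Hash Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This report gives a short proof that the concurrent hash trie of Prokopec, Bagwell and Odersky is safe, linearizable and lock-free. Every successful compare-and-swap is decomposed into local moves of three kinds, each of which preserves two invariants. Lock-freedom is obtained by counting writes, which also bounds the total number of steps. The same moves give the compactness theorem. We also show that the algorithm as originally described needs one extra test at the root in order to be lock-free.
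\end{abstract}

\section{Introduction}

A concurrent data structure that uses no locks cannot hide its intermediate states. Any thread may meet the unfinished work of another, and it must be able to finish that work itself. A correctness proof has to show that such help never changes the stored data, and that threads cannot go on helping forever.

The \emph{Ctrie} of Prokopec, Bagwell and Odersky \cite{ctrie} is a structure of this kind. It is a hash trie that supports lookup, insert and remove using single-word compare-and-swap (CAS) instructions, and it contracts as keys are removed. Its correctness proof uses five invariants and nineteen lemmas, and derives progress from the evolution of five parameters of the trie. In this paper we prove the same theorems from two invariants and five short lemmas. No result of \cite{ctrie} or of any verification framework is assumed.

The contributions are as follows:
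\begin{enumerate}
\item We reduce all writes to three moves on a sequential trie. Safety and linearizability then follow from a single fact about the position of a key.
\item We prove lock-freedom without a measure on the shape of the trie. Each thread successfully helps at most once on account of each node, so finitely many operations cause finitely many writes. This gives an explicit step bound.
\item We give an execution in which the algorithm described in \cite{ctrie} stops making progress, and we identify the missing test. Safety and linearizability are proved both with and without it.
\end{enumerate}

Section 2 explains the idea of the proof and the problem at the root. Section 3 states the algorithm. Section 4 states the theorems and outlines their proofs, which are given in full in the appendix. Section 5 discusses related work and Section 6 concludes.

\section{Discussion}

A hash trie \cite{bagwell} locates a key by using the digits of its hashcode to choose one branch per level. In a Ctrie, the branching nodes (\emph{cnodes}) and the key-value leaves (\emph{snodes}) are immutable. Above each cnode sits an indirection node (\emph{inode}) with one mutable field, $\main$. A thread changes a cnode by installing a modified copy in this field.

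Contraction takes two steps. An inode with at most one key below it is first frozen, by storing that key's snode (a \emph{tomb}) or $\nil$ in its $\main$ field. Later its parent replaces it with its content. A thread that runs into a frozen inode helps by calling \texttt{clean} on the parent, and then restarts. We call the first step a \emph{collapse} and the second a \emph{prune}. All the compression routines turn out to be combinations of these two steps.

To prove progress, one might look for a measure of the trie that decreases with every helping write. Suppose, however, that threads $T_1$ and $T_2$ find the same frozen inode and that $T_1$ prunes it. Then $T_2$ calls \texttt{clean}, reads the repaired cnode and replaces it with an identical copy. This CAS succeeds and leaves the shape of the trie unchanged, yet it can make an insertion by a third thread fail. The state-change lemma of \cite{ctrie} excludes this case by a hypothesis. We instead count such writes per thread: $T_2$ may waste one write on that inode, but it will never find the inode again.

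The root needs separate care. Insert keys $a$ and $b$ whose hashcodes agree in the first digit and differ in the second. The root inode $I_1$ then has a single child $I_2$, which holds both keys. Let $T_1$ remove $b$, turn $I_2$ into a tomb for $a$, and pause. Let $T_2$ look up $a$. It finds the tomb and calls \texttt{clean} on $I_1$. In \cite{ctrie}, the compression of a cnode whose only child holds a tomb is that tomb, so $I_1$ now holds a tomb too. No instruction can change or replace such a root inode, and every later operation restarts forever. Thus the lemma of \cite{ctrie} which says that the root never holds a tomb fails. The remedy is to forbid this form of compression at level $0$, as the later version of the Ctrie does \cite{snapshots}. We call this test the \emph{guard}.

\section{Algorithm}

There are $P$ threads. A \emph{step} is an atomic READ or CAS of the reference $\rt$ or of a $\main$ field, and a \emph{write} is a successful CAS. Initially $\rt=\nil$. As in \cite{ctrie}, memory is garbage collected. The hashcode of a key $k$ is a string $h(k)=h_0\cdots h_{D-1}$ of $D\ge1$ digits in base $2^W$. Distinct keys have distinct hashcodes. This is implicit in \cite{ctrie}, where two keys with the same hashcode cannot both be stored.

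A cnode $cn$ is an immutable table whose entry $cn[d]$, for each digit $d$, is $\nil$, an snode or an inode. It is represented by a bitmap and an array of the non-null entries, which are constructed together, so the bitcount equals the array length. An inode is \emph{live} if its $\main$ is a cnode. Otherwise it is \emph{nonlive}: a \emph{null-inode} if $\main$ is $\nil$, and a \emph{tomb-inode} if $\main$ is an snode. We omit the tomb flag of \cite{ctrie}, since it is set exactly on the snodes stored in $\main$ fields.

Figure~\ref{f-code} shows the algorithm. It merges the three traversals of \cite{ctrie} and writes their recursion as loops. The array \texttt{i} is private to the operation, and \texttt{h[l]} is digit $l$ of $h(k)$.

\begin{figure}[t]
\small
\begin{verbatim}
 1 def run(op)          // op is lookup(k), insert(k,v) or remove(k)
 2   do res = attempt(op) while res = RESTART
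 3   if op is a remove and res != NOTFOUND
 4     for l = (final l of the last attempt) downto 1
 5       if tombCompress(i[l]) then contractParent(i[l-1], i[l], h[l-1])
 6   return res

 7 def attempt(op)
 8   r = READ(root)
 9   if r = null or READ(r.main) = null
10     if op is an insert
11       return CAS(root, r, INode(CNode(SNode(k,v)))) ? OK : RESTART
12     if r = null return NOTFOUND
13     CAS(root, r, null); return RESTART
14   i[0] = r
15   for l = 0, 1, 2, ...
16     cn = READ(i[l].main)
17     if cn is not a cnode
18       if l > 0 then clean(i[l-1], l-1)
19       return RESTART
20     x = cn[h[l]]
21     if x is an inode then i[l+1] = x else break
22   res = (x is an snode with key k) ? x.v : NOTFOUND
23   if op is a lookup or (op is a remove and res = NOTFOUND) return res
24   if not CAS(i[l].main, cn, updated(cn, op, l)) return RESTART
25   return (op is an insert) ? OK : res

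26 def clean(i, l)
27   m = READ(i.main)
28   if m is a cnode then CAS(i.main, m, toCompressed(m, l))

29 def tombCompress(i)
30   loop
31     m = READ(i.main)
32     if m is not a cnode return false
33     w = toWeakTombed(m)
34     if w = m return false
35     if CAS(i.main, m, w) return (w is not a cnode)

36 def contractParent(p, i, d)
37   loop
38     m = READ(i.main); cn = READ(p.main)
39     if cn is not a cnode or cn[d] != i or m is a cnode return
40     if CAS(p.main, cn, copy of cn with m at entry d) return
\end{verbatim}
\caption{Ctrie operations}
\label{f-code}
\end{figure}

Three functions compute the new values. The last two inspect each inode entry a constant number of times by separate READs, and \emph{seen} refers to the results of those reads.

\begin{itemize}
\item \texttt{updated}$(cn,op,l)$ copies $cn$ and replaces its entry $x=cn[h_l]$. A remove puts $\nil$ there; if all entries are then $\nil$, the result is $\nil$ instead of a cnode. An insert puts the snode $(k,v)$ there if $x$ is $\nil$ or has key $k$. Otherwise it puts there a chain of new inodes and cnodes that follows $h(k)$ from digit $l+1$ to the first digit where the two hashcodes differ. The last cnode of the chain holds $x$ and $(k,v)$.

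\item \texttt{toCompressed}$(m,l)$ first tests whether $l>0$ (the guard) and the only non-null entry of $m$ is seen to be a tomb-inode. If so, it returns that inode's snode. Otherwise it copies $m$, drops the entries seen to be null-inodes, and then replaces those seen to be tomb-inodes with their snodes. It returns the copy, or $\nil$ if no entry remains.

\item \texttt{toWeakTombed}$(m)$ copies $m$ and drops the entries seen to be null-inodes. It returns $m$ itself if at least two entries remain, and $\nil$ if none does. If the one remaining entry is an snode or is seen to be a tomb-inode, it returns the corresponding snode. Otherwise it returns the copy.
\end{itemize}

Where the listing in \cite{ctrie} disagrees with the text describing it, we follow the text. This affects \texttt{toWeakTombed} and the \texttt{return} statements in \texttt{iremove}, which, taken literally, skip our lines 3--5. The guard is the only change to the described algorithm.

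The literal listing is covered as well. Without lines 3--5 no tomb is ever created, so the guard has no effect, and the proofs of Theorems 1--3 apply unchanged. The guard is used only in Lemma~\ref{l-retry}, so Theorems 1 and 2 hold without it under either reading.

\section{Correctness}

An execution is \emph{linearizable} \cite{hw} if each completed operation, and possibly some pending ones, can be assigned an instant within its duration so that the results are those of a sequential map executing the operations in that order. The algorithm is \emph{lock-free} if every infinite execution completes infinitely many operations.

A \emph{state} consists of $\rt$ and all the inodes installed by writes so far, whether or not they are still reachable. For the proof, we label each inode with a fixed string of digits, its \emph{prefix}. The inode created in line 11 has the empty prefix $\epsilon$. The inodes of a chain created for $k$ in line 24 have the prefixes of $h(k)$ of lengths $l+1,l+2,\dots$ The \emph{level} of an inode is the length of its prefix.

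\begin{definition}[Slots]
The reference $\rt$ is a \textbf{slot} with prefix $\epsilon$. A live inode $i$ with prefix $p$ has one slot $(i,d)$ for each digit $d$, which has prefix $pd$ and holds $i.\main[d]$. A value \textbf{fits} a string $q$ if it is $\nil$, an snode whose key has a hashcode starting with $q$, or an inode with prefix $q$. A slot is a \textbf{home} of the key $k$ if it holds no inode and $h(k)$ starts with its prefix.
\end{definition}

A slot keeps its identity when a cnode is replaced with a copy. A state is \emph{valid} if it satisfies two invariants:
\begin{description}
\item[INV1] The content of each slot fits the prefix of the slot, and the $\main$ of each nonlive inode fits the prefix of the inode.
\item[INV2] Every live inode is reachable from $\rt$.
\end{description}
Of the five invariants in \cite{ctrie}, the first two hold by the types and representation in Section 3, and the other three are contained in INV1. Let $\A$ be the set of bindings in the snodes reachable from $\rt$, tombs included. Its keys form the abstract set of \cite{ctrie}.

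An attempt that does not return RESTART has a \emph{decisive step}. This is its write if it returns in line 11 or 25, its read of $\rt$ if it returns in line 12, and its last read in line 16 if it returns in line 23.

\begin{theorem}[Safety]\label{t-safe}
Every state of an execution is valid, and $\A$ is a map. At its decisive step, an operation changes $\A$ and determines its result exactly as the sequential map operation does. No other step changes $\A$.
\end{theorem}

\begin{theorem}[Linearizability]\label{t-lin}
Every execution is linearizable.
\end{theorem}

\begin{theorem}[Lock-freedom]\label{t-free}
An execution in which $N$ operations are invoked has $O(NP^2D(D+2^W))$ steps. In particular, the algorithm is lock-free.
\end{theorem}

A \emph{tip} is a live inode whose slots hold no live inode, and at most one of whose slots holds an snode or a tomb-inode. The last theorem is not needed for the other three.

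\begin{theorem}[Compactness]\label{t-comp}
When no remove is pending, only the root inode can be a tip.
\end{theorem}

The outline of the proof is as follows. In a valid state, a home of $k$ determines the binding of $k$ (Lemma~\ref{l-home}). Moves preserve validity (Lemma~\ref{l-moves}), and every write consists of moves (Lemma~\ref{l-writes}). This gives the first two theorems. For the third, we bound the number of writes (Lemma~\ref{l-count}) and show that every retry is caused by a write (Lemma~\ref{l-retry}).

\section{Related work}

Hash array mapped tries are due to Bagwell \cite{bagwell}. Prokopec, Bagwell and Odersky \cite{ctrie} introduced the Ctrie, and theirs is the only earlier proof of this algorithm known to us. We keep their linearization points and their observations that nonlive inodes never change and that only nonlive inodes are unlinked. Prokopec, Bronson, Bagwell and Odersky \cite{snapshots} added snapshots, and the guard is taken from their version. Prokopec \cite{cachetrie} proved corresponding theorems for cache-tries, which use a different synchronization scheme. We do not treat either of these later structures.

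Freezing a node before unlinking it is the technique of Harris's list \cite{harris}, and the invariant that unmarked nodes are reachable is familiar from the lazy list \cite{lazy}. The home of a key is an instance of the keysets of Shasha and Goodman \cite{sg}, who also separate the actions that decide an operation from those that only restructure. Feldman et al.\ \cite{feldman} give a general condition for the correctness of unsynchronized traversals, and Patel, Shasha and Wies \cite{patel} verify templates for lock-free search structures. These methods address linearizability and can handle traversals that draw conclusions from unlinked nodes. A Ctrie operation always decides at a live inode, so a direct argument is enough here.

Gotsman, Cook, Parkinson and Vafeiadis \cite{gotsman} reduced lock-freedom to the termination of finitely many operations. Hoffmann, Marmar and Shao \cite{hms} proved such termination by making successful threads pay for the retries of others. Our progress proof follows this pattern. What it adds for the Ctrie is the charging of helping writes, which may accomplish nothing, to pairs of a thread and an inode.

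\section{Conclusion}

We proved that the Ctrie, with the guard at the root, is safe, linearizable, lock-free and compact. Every write is a combination of updates, prunes and collapses, and no move puts an existing inode into a slot. The first fact gives safety and linearizability. The second limits how often a thread can help, and so gives lock-freedom. We made no attempt to optimize the step bound, and it would be interesting to know whether the same moves give a short proof for the Ctrie with snapshots.

\appendix
\section{Proof of correctness}

We begin with safety. The first two lemmas involve no concurrency.

\begin{definition}[Moves]
A \textbf{move} is one of the following changes of state.
\begin{itemize}
\item \textbf{Prune.} A slot that holds a nonlive inode $j$ receives $j.\main$.
\item \textbf{Collapse.} A live inode whose slots hold no inode and at most one snode has its $\main$ set to that snode, or to $\nil$ if there is none.
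\item \textbf{Update.} For an insert or remove of $k$, a home of $k$ receives the new entry described in \texttt{updated} or, if the home is $\rt$, the new inode of line 11.
\end{itemize}
\end{definition}

An inode therefore enters a slot only when it is first installed, and it leaves that slot only by being pruned.

\begin{lemma}[Home]\label{l-home}
In a valid state, $\A$ has at most one binding for each key. If $s$ is a home of $k$, then $(k,v)\in\A$ if and only if $s$ holds the snode $(k,v)$.
\end{lemma}

\begin{proof}
By INV1, a path from $\rt$ to a slot with prefix $q$ branches according to the digits of $q$, and a path to an snode with key $k$ branches according to $h(k)$. There is only one maximal path that branches according to $h(k)$, and an snode can only be its last node. This proves the first claim. By INV2 the slot $s$ is reachable, so it lies on this path. Since $s$ holds no inode, the path ends with the content of $s$.
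\end{proof}

\begin{lemma}[Moves]\label{l-moves}
A move takes a valid state to a valid state. Prunes and collapses leave $\A$ unchanged, and an update applies its operation to $\A$.
\end{lemma}

\begin{proof}
INV1 survives a prune because $j.\main$ fits the prefix of $j$, which is the prefix of the slot. It survives a collapse because an snode that fits $pd$ fits $p$. An update places $(k,v)$ and its new inodes, if any, along $h(k)$. If it keeps an snode with another key, both hashcodes start with the prefix of the home. They first differ at a later digit, where the chain ends, so the kept snode fits its new slot.

INV2 survives because the only inode a move detaches is a pruned one, which is nonlive and has no inode below it, and because new inodes are attached at a reachable slot.

Prunes and collapses move at most one snode upwards and lose none. An update changes the binding of $k$ held at a home of $k$ and keeps all other bindings. By Lemma~\ref{l-home}, this applies the operation to $\A$.
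\end{proof}

The proof also shows that all levels are less than $D$, so an update installs at most $D$ inodes.

\begin{lemma}[Writes]\label{l-writes}
Every state of an execution is valid, and every write has the effect of the following moves.
\begin{center}
\begin{tabular}{ll}
line 11 & a prune if $r\ne\nil$, then an update\\
line 24 & an update, then a collapse if the new value is $\nil$\\
lines 13, 40 & a prune\\
lines 28, 35 & zero or more prunes, then a collapse if the new value is not a cnode
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We use induction on the execution. The initial state is valid, and by Lemma~\ref{l-moves} it suffices to check that the next write is as listed.

Every CAS on a $\main$ field expects a cnode, so a nonlive inode never changes. Hence an inode that the writer has seen to be nonlive still has the same $\main$ at the time of the write. Also, a CAS succeeds only if its location holds the very value from which the new value was computed. So each entry that the writer drops or replaces because it saw a nonlive inode is a prune. The functions \texttt{updated}, \texttt{toCompressed} and \texttt{toWeakTombed} return $\nil$ or an snode only when no inode and at most one snode remain after their replacements, and this is a collapse.

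It remains to check that updates take place at a home of $k$. In line 11, $\rt$ holds $\nil$ once $r$ is pruned, so it is a home of every key. For line 24, apply INV1 to the earlier states in which lines 8 and 16 were executed. It shows that $i[0]$ has prefix $\epsilon$ and, successively, that $i[l]$ has prefix $h_0\cdots h_{l-1}$. The entry $x$ on which the traversal stops is not an inode. Therefore
\begin{equation}\label{e-home}
(i[l],h_l)\text{ is a home of $k$ and holds $x$ whenever } i[l].\main=cn .
\end{equation}
In particular, this is so when the CAS succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-safe} (Safety)]
States are valid by Lemma~\ref{l-writes}, and $\A$ is a map by Lemma~\ref{l-home}. By Lemmas~\ref{l-moves} and~\ref{l-writes}, only the writes in lines 11 and 24 change $\A$. They are decisive steps, and each applies its own operation. An insert always returns OK. At the decisive step of a lookup or remove, either $\rt=\nil$ and $\A$ is empty, or $i[l].\main=cn$. In the second case, \eqref{e-home} and Lemma~\ref{l-home} show that line 22 computes the value of $k$ in $\A$ just before that step, or NOTFOUND if there is none.
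\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lin} (Linearizability)]
Every completed operation has exactly one decisive step, which is one of its own steps, and a pending operation has at most one. Assign to each operation that has a decisive step the instant of that step. By Theorem~\ref{t-safe}, the results in this order are those of a sequential map.
\end{proof}

We turn to lock-freedom. Fix a finite execution in which $N$ operations are invoked.

\begin{lemma}[Counting]\label{l-count}
There are at most $(P+2)DN$ writes.
\end{lemma}

\begin{proof}
An operation writes at most once in lines 11 and 24 together. It makes at most $2(D-1)$ calls in line 5, and each call writes at most once. This accounts for at most $2DN$ writes.

The remaining writes are in lines 13 and 28. Charge each to the pair $(T,j)$, where $T$ is the writing thread and $j$ is the nonlive inode that made it help: $r$ in line 13, or $i[l]$ in line 18. Once the write is done, $j$ has been pruned. This is immediate for line 13. For line 28, $j$ was found in a slot of the inode being cleaned. Either it was pruned before the read in line 27, or it is an entry of $m$, in which case \texttt{toCompressed} sees that it is nonlive and the write prunes it.

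A pruned inode is never in a slot again, and an attempt finds the inodes $r$ and $i[l]$ by reading slots. So no later attempt of $T$ finds $j$, and $(T,j)$ is charged at most once. At most $DN$ inodes are installed, so there are at most $PDN$ pairs.
\end{proof}

\begin{definition}[Rounds]
A \textbf{round} is one iteration of the loop in line 2, 30 or 37. It \textbf{fails} if the attempt returns RESTART or the CAS in line 35 or 40 fails.
\end{definition}

\begin{lemma}[Retry]\label{l-retry}
During every failed round, some thread performs a write.
\end{lemma}

\begin{proof}
If the round executes a CAS, it has read the expected value from the same location earlier in the round. So either this CAS succeeds or another write has intervened.

A failed round without a CAS is an attempt that returns in line 19. If $l>0$, then $i[l-1]$ was live in line 16 and nonlive in line 27, so it was written in between. Suppose that $l=0$. An inode of level $0$ is never a tomb-inode, because \texttt{tombCompress} is called only at positive levels and \texttt{toCompressed} has the guard. Since $r$ was not a null-inode in line 9, it was live then. It was nonlive in line 16, so again it was written in between.
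\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-free} (Lock-freedom)]
A write occurs during at most one round of each thread. By Lemmas~\ref{l-count} and~\ref{l-retry}, at most $P(P+2)DN$ rounds fail. Each operation runs fewer than $2D$ of the loops in lines 2, 30 and 37, and every round of a loop except the last one fails. Hence there are $O(NP^2D)$ rounds. Every step belongs to a round, and a round has $O(D+2^W)$ steps, which gives the bound.

Applying the bound to the prefixes of an infinite execution shows that it invokes infinitely many operations. At most $P$ of them are pending at any time, so infinitely many complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-comp} (Compactness)]
A call \texttt{tombCompress}$(i)$ cannot return if $i$ is a tip from the beginning of the call onwards. Indeed, \texttt{toWeakTombed} then yields $\nil$ or an snode, and the loop can only end by making $i$ nonlive. It therefore suffices to prove the following claim, by induction on the moves: \emph{whenever an inode $i$ of positive level becomes a tip, some remove has written in line 24, has $i$ on the path of that attempt, and has not yet called} \texttt{tombCompress}$(i)$. That remove stays pending for as long as $i$ remains a tip.

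New inodes of positive level are not tips, and neither prunes nor insertions turn such an inode into one. So $i$ becomes a tip in one of two ways. The first is the update of a remove at a slot of $i$, and then that remove satisfies the claim. The second is the collapse of a child $j$ of $i$. Just before its collapse, $j$ was a tip. Let $R$ be the remove given by the claim for the last time $j$ became one. As shown above, $R$ has not returned from \texttt{tombCompress}$(j)$ before the collapse. Since $j$ has only ever occupied a slot of $i$, the inode $i$ precedes $j$ on the path of $R$. Line 4 processes this path upwards, so $R$ has not yet called \texttt{tombCompress}$(i)$.
\end{proof}

\end{document}
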